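\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rs}{\mathfrak{R}^*}
\newcommand{\Ra}{\mathfrak{R}^{\mathrm{aff}}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\dmax}{d_{\max}}

\title{Sharp Minimax Theory under Network Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case cost of neighborhood interference in a randomized experiment with bounded outcomes, when design and estimator are chosen jointly. Suppose there are $n$ units and the conflict graph of the estimand has average degree at most $D$. We show that $N=n/D$ is the effective sample size in three sharp senses. First, on every network and for every $t>0$, an explicit procedure satisfies Hoeffding's inequality $\Prob(|\hat\tau-\tau|\ge t)\le 2e^{-Nt^2/2}$, and the constant in the exponent is optimal. Second, on every network an affine procedure has risk at most $(1+\sqrt N)^{-2}$, which is exactly the affine minimax risk of $N$ disjoint equal clusters. Third, the largest minimax risk over all such networks is $N^{-1}-K_AN^{-4/3}+o(N^{-4/3})$, where $K_A$ is the Airy constant found by Sudijono, Dobriban and Tchetgen Tchetgen in the absence of interference. These results need no condition on the maximum degree or the geometry of the network. The designs come from a winner-take-all game on the conflict graph, with odds tilted by the Motzkin--Straus quadratic form.
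\end{abstract}

\section{Introduction}
\label{sec:intro}

When one unit's treatment can change another unit's outcome, an experiment on $n$ units may carry far less information than its size suggests. How much is lost depends on the network, the design and the estimator. Many designs have been proposed to limit the loss \cite{ugander2013,ugander2023,kandiros2024}, usually paired with a weighting estimator \cite{aronow2017}. To judge them one needs to know what the best joint choice of design and estimator can guarantee.

Without interference, this is now known precisely. For outcomes in $[0,1]$, Hull \cite{hull2026} showed that the minimax risk with affine estimators is $(1+\sqrt n)^{-2}$. Sudijono, Dobriban and Tchetgen Tchetgen \cite{sdt2026} showed that the unrestricted minimax risk is $n^{-1}-K_An^{-4/3}+o(n^{-4/3})$. Hoeffding's inequality \cite{hoeffding1963} supplies finite-sample confidence intervals. For general networks, the minimax theory of \cite{kandiros2026,karwa2026} concerns rates of mean squared error. In this paper we show that all three sharp guarantees hold on every network once $n$ is replaced by an explicit effective sample size, and that disjoint clusters prevent any improvement.

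\subsection{Main Results}

We use the arbitrary neighborhood interference model of \cite{kandiros2024,kandiros2026}. A design is a law for the assignment $A\in\{0,1\}^n$. Unit $i$ has a known neighborhood $\mathcal N_i\subseteq[n]$ containing $i$, and a fixed unknown outcome $Y_i(e)\in[0,1]$ for each pattern $e\in\{0,1\}^{\mathcal N_i}$. We observe $Y_i(A_{\mathcal N_i})$. Given two distinct patterns $e_{i,1},e_{i,0}$ for each unit, the estimand is
\[
\tau=\frac1n\sum_{i=1}^n\bigl(Y_i(e_{i,1})-Y_i(e_{i,0})\bigr).
\]
Global, direct and spillover effects are of this form. We call the list $G=(\mathcal N_i,e_{i,1},e_{i,0})_{i\le n}$ a \emph{network experiment}. A \emph{procedure} is a design together with an estimator, which may use the random numbers that generated the assignment. The minimax risk is
\[
\Rs(G):=\inf_{\text{procedures}}\ \sup_{Y}\ \E(\hat\tau-\tau)^2 .
\]
We write $\Ra(G)$ for the same quantity when $\hat\tau$ must be affine in the observed outcomes.

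The \emph{conflict graph} $H=(V,E)$ has vertex set $V=[n]\times\{0,1\}$. Two vertices $(i,a)$ and $(j,b)$ are adjacent if $e_{i,a}$ and $e_{j,b}$ disagree somewhere on $\mathcal N_i\cap\mathcal N_j$, so that no assignment reveals both outcomes. If $H$ has $m$ edges, its average degree is $m/n\geq 1$. Let $\mathcal G_{n,D}$ be the set of network experiments with $m\le nD$, and put
\[
N:=n/D .
\]

The basic example is the \emph{cluster experiment} $\Cl_{n,D}$, defined for integers $1\le D\le n$. It has $\lfloor N\rfloor$ disjoint clusters of size $D$, and any remaining units are singletons. Each unit's neighborhood is its cluster, and the estimand compares treating everyone with treating no one. Each cluster of size $D$ contributes a complete bipartite graph with $D^2$ edges, so $\Cl_{n,D}\in\mathcal G_{n,D}$. The case $D=1$ is the experiment without interference.

Our first result, in Section \ref{sec:reduction}, is a tail bound. For every $G\in\mathcal G_{n,D}$ and $t>0$, we construct a procedure with
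\begin{equation}
\label{eq:hoeffding}
\sup_Y\ \Prob(|\hat\tau-\tau|\ge t)\le 2\exp(-Nt^2/2).
\end{equation}
This is exactly Hoeffding's bound for $N$ units without interference. It holds although a general network contains no independent pieces and may have vertices of degree of order $n$.

Our second and third results, in Section \ref{sec:risk}, concern squared error. We prove that
\begin{align}
\max_{G\in\mathcal G_{n,D}}\Ra(G)&=\frac{1}{(1+\sqrt N)^2} &&\text{when $D$ divides $n$},\label{eq:intro_affine}\\
\max_{G\in\mathcal G_{n,D}}\Rs(G)&=\frac1N-\frac{K_A}{N^{4/3}}+o(N^{-4/3}) &&\text{as $N\to\infty$, uniformly over integers $D$.}\label{eq:intro_second}
\end{align}
The cluster experiment attains both right-hand sides. These statements are statistical counterparts of Tur\'an's theorem, by which disjoint cliques of equal size minimize the independence number among graphs with given numbers of vertices and edges.

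Section \ref{sec:intervals} shows that the constant in \eqref{eq:hoeffding} is optimal and identifies the worst-case length of confidence intervals. Section \ref{sec:general} extends \eqref{eq:hoeffding} to arbitrary linear estimands and to outcomes in a Hilbert space.

\subsection{Related Work}

Our starting point is \cite{sdt2026}, together with the contemporaneous paper \cite{hull2026}. The case $D=1$ of \eqref{eq:intro_affine} is Hull's result, and the case $D=1$ of \eqref{eq:intro_second} is the main theorem of \cite{sdt2026}. Our lower bounds apply the prior of \cite{sdt2026} to clusters, and our nonlinear estimator uses their Airy shrinkage function. The new work lies in the upper bounds, which must hold for every graph.

The conflict graph is due to Kandiros, Pipis, Daskalakis and Harshaw \cite{kandiros2024}. Their design has variance $O(\lambda_{\max}/n)$, where $\lambda_{\max}$ is the largest adjacency eigenvalue of the conflict graph, and their intervals are of Chebyshev or Wald type. Kandiros, Harshaw and S\"avje \cite{kandiros2026} introduced the version of the graph used here and proved upper and lower bounds on minimax rates for a range of moment classes. We borrow their device of discarding some vertices at the price of a bias. Karwa and Airoldi \cite{karwa2026} treat general exposure mappings and restricted designs, and obtain matching rates in several models. These papers bound the risk of individual networks up to constants, and in several respects their models are more general than ours. We give sharp constants for the worst network of a given average degree, and exponential tails for all networks.

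Exponential inequalities for sums with a dependency graph \cite{janson2004} can be applied to the Horvitz--Thompson estimator under independent assignment. They then involve inverse exposure probabilities, which are exponentially large in the neighborhood sizes. Nonasymptotic intervals without interference are studied in \cite{sandoval2026}.

Our designs combine two older ideas. Shifting weight between adjacent vertices is the step in the Motzkin--Straus proof of Tur\'an's theorem \cite{motzkin1965}. Doing so by a fair lottery is the pivotal method of survey sampling \cite{deville1998,grafstrom2012}, and on a graph it is the compulsive gambler process of Aldous, Lanoue and Salez \cite{aldous2015}. We claim no novelty for the fair game or its covariance formula. Potentials that are concave along exchange directions are also used in randomized rounding \cite{harvey2014}. To our knowledge, the tilted game and the inequality it satisfies are new.

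\section{Reduction to a Game on the Conflict Graph}
\label{sec:reduction}

We first restate the problem as one of sampling from a graph. Define signed outcomes
\[
y_{(i,1)}=2Y_i(e_{i,1})-1,\qquad y_{(i,0)}=1-2Y_i(e_{i,0}).
\]
Then $y\in[-1,1]^V$ and $\tau=\ip{\one}{y}/(2n)$. Patterns that agree pairwise have a common extension to $\{0,1\}^n$. Hence, for every independent set of $H$, some assignment reveals $y$ on that set. Any random vector $W\in[0,\infty)^V$ supported on an independent set therefore defines a procedure: use such an assignment and report
\begin{equation}
\label{eq:estimator}
\hat\tau_W:=\frac{\ip{W}{y}}{2n}.
\end{equation}

The amount of conflict in a weight vector $w$ is measured by the Motzkin--Straus form
\[
Q(w):=\sum_{uv\in E}w_uw_v .
\]
Thus $Q(\one)=m$, and a nonnegative $w$ has independent support exactly when $Q(w)=0$.

The \emph{$\lambda$-game}, for $\lambda\ge0$, starts from a vector $w^0\in[0,\infty)^V$ and visits each edge once, in any fixed order. Suppose it reaches the edge $uv$ with current weights $w$. If $w_uw_v=0$, nothing happens. Otherwise one endpoint takes the combined weight $w_u+w_v$ and the other is left with zero. The winner is $u$ with probability
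\begin{equation}
\label{eq:odds}
p=\frac{\int_{-w_u}^{0}\exp\{4\lambda^2Q(w+t(\one_u-\one_v))\}\,dt}{\int_{-w_u}^{w_v}\exp\{4\lambda^2Q(w+t(\one_u-\one_v))\}\,dt},
\end{equation}
where $\one_u$ is the coordinate vector of $u$. A zero weight stays zero, so the final vector $W$ has independent support. Fewer than $|V|$ lotteries take place, and each needs only two neighborhood sums and a ratio of Gaussian integrals. For $\lambda=0$ we have $p=w_u/(w_u+w_v)$, and we call this the \emph{fair game}.

\begin{theorem}[Exponential inequality for the tilted game]
\label{thm:game}
Let $H=(V,E)$ be any finite graph and $W$ the result of the $\lambda$-game started at $w^0$. Let $F:\bR^V\to[0,\infty)$ be twice continuously differentiable, with $(\partial_u-\partial_v)^2F\le4\lambda^2F$ for every $uv\in E$. Then
\[
\E F(W)\le F(w^0)\exp\{2\lambda^2Q(w^0)\}.
\]
In particular, $\E\exp\{\lambda\ip{W-w^0}{y}\}\le\exp\{2\lambda^2Q(w^0)\}$ for every $y\in[-1,1]^V$.
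\end{theorem}

The idea is to make $Fe^{2\lambda^2Q}$ a supermartingale. Along an edge, $Q$ is a concave parabola, and its curvature pays for the convexity of $F$. The obstacle is the cross term between the slopes of $F$ and $Q$. The slope of $Q$ can be very large, and the slope of $F$ depends on outcomes that the design cannot see. The tilt in \eqref{eq:odds} cancels this cross term for every $F$ at once.

\begin{theorem}[Hoeffding's inequality under interference]
\label{thm:hoeffding}
Let $G\in\mathcal G_{n,D}$ and $t>0$. Run the $\lambda$-game from $w^0=\one$ with $\lambda=t/(2D)$. Then, for all potential outcomes in $[0,1]$,
\[
\Prob(|\hat\tau_W-\tau|\ge t)\le2\exp(-Nt^2/2).
\]
\end{theorem}

Without interference, $H$ is a perfect matching and \eqref{eq:odds} equals $1/2$ by symmetry. The procedure is then Bernoulli randomization with the centered Horvitz--Thompson estimator.

For squared error we use the fair game, through the following moment bounds. Here and below, $C$ denotes an absolute constant whose value may change from line to line.

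\begin{proposition}[Moments of the fair game]
\label{prop:fair}
In the fair game, $\E W=w^0$, and for all $x,y\in\bR^V$,
\begin{equation}
\label{eq:cov}
\Cov(\ip Wx,\ip Wy)=\sum_{uv\in E}w^0_uw^0_v(x_u-x_v)(y_u-y_v).
\end{equation}
Suppose further that $w^0=\one$, $y\in[-1,1]^V$, and $H$ has $m$ edges and degrees at most $\dmax$, where $\dmax\ge1$. Let $\xi_1,\dots,\xi_m$ be the martingale increments of $\ip wy$, and let $\Lambda$ be the sum of their conditional variances. Then
\begin{equation}
\label{eq:fourth}
\sum_{j=1}^m\E\xi_j^4+\Var\Lambda\le Cm\dmax^2,\qquad \E\ip{W-\one}{y}^4\le C(m^2+m\dmax^2).
\end{equation}
\end{proposition}

\section{Analysis of Minimax Risk}
\label{sec:risk}

By \eqref{eq:cov}, the fair game started at $\one$ gives an unbiased estimator with variance at most $4m/(2n)^2\le1/N$. Without interference, shrinkage improves on this bound because configurations with a large effect have a small variance. On an irregular network this relation can fail, since vertices of low degree may carry a large effect while touching few edges. The shrinkage must therefore be adapted to the graph. For affine estimators this can be done exactly.

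\begin{theorem}[Exact worst case for affine procedures]
\label{thm:affine}
Every $G\in\mathcal G_{n,D}$ satisfies
\[
\Ra(G)\le\frac1{(1+\sqrt N)^2}.
\]
The bound is met by \eqref{eq:estimator} under the fair game started at a minimizer of
\begin{equation}
\label{eq:psi}
\Psi(w):=\sum_{v\in V}(w_v-\log w_v)+2\sqrt{Q(w)},\qquad w\in(0,\infty)^V.
\end{equation}
If $D$ is an integer dividing $n$, then $\Ra(\Cl_{n,D})=(1+\sqrt N)^{-2}$.
\end{theorem}

The function $\Psi$ is convex in the variables $\log w_v$, so the starting weights can be found by convex optimization. Its stationarity equations express the bias as a sum over edges of multiples of $y_u+y_v$. The variance involves only the differences $y_u-y_v$, and the parallelogram law bounds the two together.

We turn to unrestricted procedures. Let $a_1'$ be the largest zero of $\Ai'$, and let $K_A=-4^{1/3}a_1'\approx1.617$, as in \cite{sdt2026}.

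\begin{theorem}[Second-order worst case over networks]
\label{thm:second}
There is an absolute constant $C$ such that every $G\in\mathcal G_{n,D}$ satisfies
\begin{equation}
\label{eq:second_upper}
\Rs(G)\le\frac1N-\frac{K_A}{N^{4/3}}+\frac{C}{N^{3/2}}.
\end{equation}
Conversely, $\Rs(\Cl_{n,D})\ge N^{-1}-K_AN^{-4/3}-o(N^{-4/3})$ as $N\to\infty$, uniformly over integers $D$. Hence \eqref{eq:intro_second} holds.
\end{theorem}

The following heuristic explains why no network is harder than clusters at second order. Work with the total $\ip{\one}{y}$, and let $d_v$ be the degree of $v$. The variance of $\ip Wy$ is controlled by the degree-weighted total
\[
\ell=\sum_vd_vy_v=\sum_{uv\in E}(y_u+y_v).
\]
Indeed, \eqref{eq:cov} gives $\Var\ip Wy\le4m-2|\ell|$. We therefore estimate $\ell$ by $\hat\ell=\sum_vW_vd_vy_v$ and report $\ip Wy-b(\hat\ell)$ for a slowly varying function $b$. At configurations of nearly maximal variance, the covariance of $\ip Wy$ and $\hat\ell$ is close to $\kappa=2\sum_vd_v^2$. The risk is then at most about
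\[
4m+b(\ell)^2-2\kappa b'(\ell)-2|\ell|.
\]
After rescaling, this is the variational problem solved by the Airy function in \cite{sdt2026}, with value $4m-K_A(2\kappa)^{2/3}$. For a given number of edges, $\kappa$ is smallest when the graph is regular. Regular graphs thus gain least from this shrinkage, and for them the value reduces to \eqref{eq:intro_second}. The proof truncates the degrees and removes the largest hubs so that these approximations hold uniformly.

\section{Confidence Intervals and Comparison to Standard Procedures}
\label{sec:intervals}

Let $r_\alpha^*(G)$ be the infimum of all $t$ for which some procedure has $\sup_Y\Prob(|\hat\tau-\tau|>t)\le\alpha$. This is the minimax half-length of a fixed-length interval with finite-sample coverage $1-\alpha$. Write $z_{\alpha/2}=\Phi^{-1}(1-\alpha/2)$.

\begin{theorem}[Worst-case length of confidence intervals]
\label{thm:intervals}
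For every $G\in\mathcal G_{n,D}$ and $\alpha\in(0,1)$,
\begin{equation}
\label{eq:radius}
r^*_\alpha(G)\le\sqrt{\frac{2\log(2/\alpha)}{N}}.
\end{equation}
Moreover, the following hold along any sequence of integer pairs $(n,D)$ with $N\to\infty$.
\begin{enumerate}
\item If $\alpha\to0$ and $\log(1/\alpha)=o(N)$, then
\[
\max_{G\in\mathcal G_{n,D}}r_\alpha^*(G)\sim r_\alpha^*(\Cl_{n,D})\sim\sqrt{\frac{2\log(2/\alpha)}N}\sim\frac{z_{\alpha/2}}{\sqrt N}.
\]
\item If $\alpha$ is fixed and the conflict graphs of $G\in\mathcal G_{n,D}$ have maximum degree $o(\sqrt{nD})$, then $r^*_\alpha(G)\le(1+o(1))z_{\alpha/2}/\sqrt N$. The cluster experiments satisfy the degree condition, and $r^*_\alpha(\Cl_{n,D})\sim z_{\alpha/2}/\sqrt N$.
\end{enumerate}
\end{theorem}

The first claim shows that the constant $1/2$ in \eqref{eq:hoeffding} cannot be increased. At $\alpha=0.05$, the half-length in \eqref{eq:radius} is about $2.72/\sqrt N$. By the second claim, no bound valid for all networks can be asymptotically below $1.96/\sqrt N$. Chebyshev's inequality with variance $1/N$ gives $4.47/\sqrt N$, and it grows like $\alpha^{-1/2}$ as $\alpha$ decreases.

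The quantity $D$ is easy to compute for standard estimands. For the global effect, one can take $D=D_2$, the average over $i$ of the number of units $j$ with $\mathcal N_i\cap\mathcal N_j\ne\emptyset$. For the direct effect, which compares treating only unit $i$ with treating no one, one can take $D=1+3\bar d/2$ on an undirected network of average degree $\bar d$. The average degree of a graph never exceeds its largest eigenvalue, and it is much smaller when there are a few large hubs.

\begin{remark}[The role of the tilt]
Consider the direct effect on a star with $n\ge2$ units, for which $m=4n-3$. The treated outcome of the center conflicts with every other vertex. In the fair game its final weight is either $0$ or $2n$, so it takes all the weight with probability $1/(2n)$. If its signed outcome is $-1$ and all others are $1$, the error on this event exceeds $1$. The tilted game with $\lambda=1/8$ makes an error that large with probability at most $2e^{-n/8}$.
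\end{remark}

\section{General Estimands}
\label{sec:general}

Theorem \ref{thm:game} allows arbitrary starting weights and test functions, so it reaches beyond contrasts of two exposures. Let $V$ be any set of pairs $v=(i,e)$ with $e\in\{0,1\}^{\mathcal N_i}$, and write $Y_v=Y_i(e)$. Join two pairs when their patterns disagree. The outcomes may now lie in any space. Consider the estimand
\[
\tau_c:=\sum_{v\in V}c_v\,\psi_v(Y_v),
\]
where the $c_v$ are known real numbers and the $\psi_v$ are known maps into the unit ball of a real Hilbert space. Put $q:=\sum_{uv\in E}|c_uc_v|$. If $q=0$, one assignment reveals $\tau_c$.

\begin{theorem}[General estimands]
\label{thm:general}
Let $q>0$ and $t>0$. Run the $\lambda$-game from $w^0_v=|c_v|$ with $\lambda=t/(4q)$, and let $\hat\tau_c=\sum_vW_v\operatorname{sgn}(c_v)\psi_v(Y_v)$. Then, for all potential outcomes,
\[
\Prob(\|\hat\tau_c-\tau_c\|\ge t)\le2\exp\{-t^2/(8q)\}.
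\]
\end{theorem}

One application is to distributional effects. Let the outcomes be arbitrary real numbers, and let $F_a$ be the empirical distribution function of $(Y_i(e_{i,a}))_{i\le n}$. Take $c_{(i,e_{i,1})}=-c_{(i,e_{i,0})}=1/(2n)$ and $\psi_v(Y)=2\cdot\one\{Y\le\cdot\,\}-1$. Then the design of Theorem \ref{thm:hoeffding} estimates the function $F_1-F_0$ with the tail bound \eqref{eq:hoeffding} in the norm of $L^2(\mu)$, for any probability measure $\mu$.

Another is the contrast in mean outcome between any two randomized treatment policies, with outcomes in $[0,1]$. If the policies give unit $i$ the pattern $e$ with probabilities $\pi_1(i,e)$ and $\pi_0(i,e)$, take $c=(\pi_1-\pi_0)/(2n)$ and $\psi_v(Y)=2Y-1$. Then $\sum_e|c_{(i,e)}|\le1/n$ for each $i$. Conflicts require overlapping neighborhoods, so $q\le D_2/(2n)$. The tail bound is at most $2\exp\{-nt^2/(4D_2)\}$, although the conflict graph may now have exponentially many vertices.

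\section{Discussion}
\label{sec:discussion}

We have shown that, in the worst case, interference divides the sample size by the average conflict degree. This rule gives the exact affine minimax risk, the first two terms of the unrestricted minimax risk, and the optimal constant in Hoeffding's inequality. The procedures are explicit and do not require finding clusters.

The results have limits. The upper bounds hold for every network, but they are sharp only over the class $\mathcal G_{n,D}$. Particular networks can be much easier \cite{kandiros2026}, and we do not determine their minimax risk. Our lower bounds use the global effect, so better constants may hold if attention is restricted to another estimand. The tilted design depends on the confidence level, and its estimator need not be unbiased.

Two questions remain open. We do not know whether clusters maximize $\Rs$ exactly in finite samples, as they do $\Ra$. We also do not know whether the degree condition in the second claim of Theorem \ref{thm:intervals} can be removed.

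\appendix

\section{Proofs for Section \ref{sec:reduction}}

\begin{proof}[Proof of Theorem \ref{thm:game}]
We show that $F(w)e^{2\lambda^2Q(w)}$ is a supermartingale. Condition on the current weights $w$, and consider a step on the edge $uv$ with $w_uw_v>0$. For $t\in[-w_u,w_v]$, put $w(t)=w+t(\one_u-\one_v)$ and define
\[
f(t)=F(w(t)),\qquad \varphi(t)=2\lambda^2Q(w(t)),\qquad S(t)=\int_0^te^{2\varphi(s)}\,ds .
\]
The step moves to $w(T)$, where $T=w_v$ with probability $p$ and $T=-w_u$ otherwise. By \eqref{eq:odds}, $p=-S(-w_u)/(S(w_v)-S(-w_u))$. Hence $\E S(T)=0=S(0)$.

The only term of $Q(w(t))$ that is not affine in $t$ is $(w_u+t)(w_v-t)$. Thus $\varphi''=-4\lambda^2$. By hypothesis, $f\ge0$ and $f''\le4\lambda^2f$. The derivative of $fe^{\varphi}$ with respect to the increasing variable $S$ is $(f'+f\varphi')e^{-\varphi}$, and
\[
\frac{d}{dt}\Bigl[(f'+f\varphi')e^{-\varphi}\Bigr]=\bigl(f''+f\varphi''-f\,(\varphi')^2\bigr)e^{-\varphi}\le0 .
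\]
So $fe^\varphi$ is a concave function of $S$. Jensen's inequality gives $\E[f(T)e^{\varphi(T)}]\le f(0)e^{\varphi(0)}$, which is the supermartingale property. Since $Q(W)=0$, the first claim follows.

For the second claim, take $F(w)=\exp\{\lambda\ip{w-w^0}{y}\}$. Then $(\partial_u-\partial_v)^2F=\lambda^2(y_u-y_v)^2F\le4\lambda^2F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hoeffding}]
We have $\hat\tau_W-\tau=\ip{W-\one}{y}/(2n)$ and $Q(\one)=m\le nD$. Apply Theorem \ref{thm:game} to $y$ and to $-y$. Markov's inequality gives
\[
\Prob(|\hat\tau_W-\tau|\ge t)\le2\exp(2\lambda^2nD-2\lambda nt).
\]
At $\lambda=t/(2D)$ the exponent is $-nt^2/(2D)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fair}]
\noindent\textit{Covariance.} At the step on $uv$, the increment of $w$ is $T(\one_u-\one_v)$. Conditionally on the past,
\[
\E T=0,\qquad \E T^2=w_uw_v,\qquad \E T^4=w_uw_v(w_u^2-w_uw_v+w_v^2),
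\]
with $T=0$ when $w_uw_v=0$. Thus $w$ is a martingale. A step on any other edge changes at most one of $w_u$ and $w_v$. So the product $w_uw_v$ is a martingale until $uv$ is visited, and its expectation just before that step is $w_u^0w_v^0$. Orthogonality of martingale increments now gives \eqref{eq:cov}.

\medskip
\noindent\textit{Monomials of degree four.} Let $w^0=\one$. Let $\mu_s$ be the largest expectation, over all times, of a monomial of degree four in exactly $s$ distinct coordinates of $w$, with $\mu_s=0$ if there is none. Consider the effect of a step on $uv$ on such a monomial. If it contains neither $w_u$ nor $w_v$, it is unchanged. If it contains both, it becomes zero.

If the monomial contains $w_u^j$ and does not contain $w_v$, taking the conditional expectation replaces $w_u^j$ by $w_u(w_u+w_v)^{j-1}$. This adds $2^{j-1}-1$ monomials, counted with multiplicity, each of degree four in $s+1$ distinct coordinates. Every vertex is involved in at most $\dmax$ steps. Therefore
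\[
\mu_4\le1,\qquad \mu_3\le1+\dmax\mu_4\le2\dmax,\qquad \mu_2\le1+3\dmax\mu_3\le7\dmax^2 .
\]

\medskip
\noindent\textit{Fourth moments.} The formula for $\E T^4$ gives $\E\xi_j^4\le32\mu_2$. Next, write $\Lambda=\sum_jc_jP_j$. Here, if $uv$ is the $j$th edge, $c_j=(y_u-y_v)^2\in[0,4]$ and $P_j$ is the value of $w_uw_v$ just before step $j$. We have seen that $\E P_j=1$.

For $i<j$, the conditional expectation of $P_j$ given the history before step $i$ is the value of the same product at that time. Hence $\E P_iP_j\le\mu_4\le1$ if the two edges are disjoint, and $\E P_iP_j\le\mu_3$ if they share a vertex. Also $\E P_j^2\le\mu_2$. Disjoint edges thus have nonpositive covariance, and there are at most $2m\dmax$ ordered pairs of adjacent edges. It follows that
\[
\Var\Lambda\le16(m\mu_2+2m\dmax\mu_3)\le Cm\dmax^2 .
\]
This proves the first bound in \eqref{eq:fourth}. Rosenthal's inequality for martingales \cite[Theorem 2.12]{hall1980} states that $\E(\sum_j\xi_j)^4\le C(\E\Lambda^2+\sum_j\E\xi_j^4)$. Since $\E\Lambda\le4m$, the second bound follows.
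\end{proof}

\section{Proofs for Section \ref{sec:risk}}

The lower bounds use Lemma \ref{lem:cluster}. The facts that we take from \cite{sdt2026} are collected in Lemma \ref{lem:sdt}. Both lemmas are in Appendix \ref{sec:misc}.

\begin{proof}[Proof of Theorem \ref{thm:affine}]
\noindent\textit{Upper bound.} The function $\Psi$ is smooth on $(0,\infty)^V$, since $m\ge1$. It tends to infinity when any coordinate tends to $0$ or $\infty$, so it has a minimizer $w$. Write $Q=Q(w)$ and $\bar w=\sum_vw_v/(2n)$. The equations $w_v\partial_v\Psi=0$ read
\begin{equation}
\label{eq:stationary}
1-w_v=\frac1{\sqrt Q}\sum_{u:\,uv\in E}w_uw_v,\qquad v\in V.
\end{equation}
Summing over $v$ gives
\begin{equation}
\label{eq:summed}
2n(1-\bar w)=2\sqrt Q .
\end{equation}

Run the fair game from $w$. As an estimator of $\ip{\one}{y}$, the statistic $\ip Wy$ has bias $\ip{w-\one}{y}$. By \eqref{eq:stationary} and Cauchy--Schwarz,
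\[
\ip{w-\one}{y}^2=\frac1Q\Bigl(\sum_{uv\in E}w_uw_v(y_u+y_v)\Bigr)^2\le\sum_{uv\in E}w_uw_v(y_u+y_v)^2 .
\]
Add the variance from \eqref{eq:cov}, and use $(y_u+y_v)^2+(y_u-y_v)^2\le4$ and \eqref{eq:summed}. This yields
\begin{equation}
\label{eq:affine_risk}
\E(\hat\tau_W-\tau)^2\le\frac{4Q}{(2n)^2}=(1-\bar w)^2 .
\end{equation}

To bound $\bar w$, compare $w$ with the constant vector $c\one$, where $c=n/(n+\sqrt m)$. By \eqref{eq:summed} and minimality,
\[
2n-\sum_v\log w_v=\Psi(w)\le\Psi(c\one)=2n-2n\log c .
\]
So the geometric mean of the $w_v$ is at least $c$, and hence $\bar w\ge c$. Also $\bar w\le1$ by \eqref{eq:summed}. Finally, $1-c=1/(1+n/\sqrt m)\le1/(1+\sqrt N)$. Substituting in \eqref{eq:affine_risk} proves the bound.

\medskip
\noindent\textit{Lower bound.} Apply Lemma \ref{lem:cluster} with $k=N$. With probability $s$, let all $\Delta_j$ equal one uniform random sign, and otherwise let $\Delta=0$. Then $\tau$ and the $S_j$ have mean zero, $\E S_j^2=1$, and
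\[
\E\tau^2=\E\tau S_j=\E S_iS_j=s\qquad(i\ne j).
\]
Given the randomness of the procedure, which is independent of $(\Delta,S)$, an affine estimator is an affine function of $S$. Its Bayes risk is therefore at least that of the best linear predictor, namely
\[
s-\frac{Ns^2}{1+(N-1)s}=\frac{s(1-s)}{1+(N-1)s}.
\]
At $s=1/(1+\sqrt N)$ this equals $(1+\sqrt N)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
\noindent\textit{Lower bound.} Let $k=\lfloor N\rfloor$. By Lemma \ref{lem:cluster}, any procedure on $\Cl_{n,D}$ yields a randomized estimator $(N/k)\hat\tau$ of $k^{-1}\sum_j\Delta_j$ in the sign model. Averaging out the randomization does not increase squared error. Hence $\Rs(\Cl_{n,D})\ge(k/N)^2\rho_k^*$. Since $k=N+O(1)$, Lemma \ref{lem:sdt} gives the claim.

\medskip
For the upper bound, we may assume that $N$ exceeds a large absolute constant, because $\Rs(G)\le1/N$ always. Put $\sigma=\sqrt{nD}=D\sqrt N$ and $\theta=\ip{\one}{y}=2n\tau$. Since $4\sigma^2/(2n)^2=1/N$, it suffices to estimate $\theta$ with mean squared error at most
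\begin{equation}
\label{eq:target}
4\sigma^2\bigl(1-K_AN^{-1/3}+CN^{-1/2}\bigr).
\end{equation}

\medskip
\noindent\textit{Step 1: Removing hubs.} Delete vertices one at a time, as long as the current graph has a vertex of degree above $2\sigma$. Call the result $H'=(V',E')$, and write $|E'|=(1-\eta)\sigma^2$ with $\eta\in[0,1]$. At most $\eta\sigma^2$ edges were removed, so at most $\eta\sigma/2$ vertices were deleted. Thus $\theta'=\sum_{v\in V'}y_v$ satisfies $|\theta-\theta'|\le\eta\sigma/2$.

If an estimator has mean squared error at most $R\le4\sigma^2$ for $\theta'$, then its mean squared error for $\theta$ is at most
\begin{equation}
\label{eq:deletion}
\bigl(\sqrt R+\eta\sigma/2\bigr)^2\le R+\tfrac94\eta\sigma^2 .
\end{equation}

From now on, $W$ is the result of the fair game on $H'$ started at $\one$, and all degrees and inner products refer to $H'$. By \eqref{eq:cov}, the estimator $\ip Wy$ allows $R=4(1-\eta)\sigma^2$. Then \eqref{eq:deletion} is at most $4\sigma^2(1-7\eta/16)$. Since $K_A<7/4$, this proves \eqref{eq:target} when $\eta\ge4N^{-1/3}$. We may therefore assume that $\eta<4N^{-1/3}$.

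\medskip
\noindent\textit{Step 2: Truncated degrees.} For $e=uv\in E'$, let $s_e=d_u+d_v$ and $\beta_e=\min(1,4D/s_e)$. Define
\[
g_v=\sum_{e\ni v}\beta_e,\qquad \kappa=2\sum_{uv\in E'}(g_u+g_v).
\]
Since $\beta_e\le4D/d_v$ whenever $e\ni v$, we have $0\le g_v\le4D$. Exchanging the order of summation gives
\[
\kappa=2\sum_vd_vg_v=2\sum_e\beta_es_e=2\sum_e\min(s_e,4D).
\]
For every $s>0$, both $s$ and $4D$ are at least $4D-4D^2/s$. Moreover,
\[
\sum_e\frac1{s_e}\le\frac14\sum_{uv\in E'}\Bigl(\frac1{d_u}+\frac1{d_v}\Bigr)\le\frac{|V'|}4\le\frac n2 .
\]
It follows that
\begin{equation}
\label{eq:kappa}
4D\sigma^2(1-2\eta)\le\kappa\le8D\sigma^2 .
\end{equation}

\medskip
\noindent\textit{Step 3: Two linear statistics.} Let $x_v=g_vy_v$, and put
\[
\ell=\ip{\one}{x}=\sum_{e=uv\in E'}\beta_e(y_u+y_v),\qquad U=\ip{W-\one}{y},\qquad U'=\ip{W-\one}{x}.
\]
For $e=uv$, let $\gamma_e=4-(y_u-y_v)^2\ge0$, and let $\Gamma=\sum_e\gamma_e$. Since $y_u,y_v\in[-1,1]$,
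\[
|y_u+y_v|\le2-|y_u-y_v|\le\gamma_e/2 .
\]
Together with \eqref{eq:cov}, this gives
\begin{equation}
\label{eq:deficit}
\E U^2=4(1-\eta)\sigma^2-\Gamma,\qquad 2|\ell|\le\Gamma\le4\sigma^2 .
\end{equation}
Using \eqref{eq:cov} again,
\[
\E UU'=\sum_{e=uv\in E'}\Bigl[\frac{g_u+g_v}2(4-\gamma_e)+\frac{g_u-g_v}2(y_u-y_v)(y_u+y_v)\Bigr].
\]
Each summand differs from $2(g_u+g_v)$ by at most $4D\gamma_e+2D\gamma_e$. Hence
\begin{equation}
\label{eq:crosscov}
|\E UU'-\kappa|\le6D\Gamma .
\end{equation}
Finally, $H'$ has at most $\sigma^2$ edges and degrees at most $2\sigma$. Applying \eqref{eq:fourth} to $y$ and to $x/(4D)$ gives
\begin{equation}
\label{eq:L4}
(\E U^4)^{1/4}\le C\sigma,\qquad(\E U'^4)^{1/4}\le CD\sigma .
\end{equation}

\medskip
\noindent\textit{Step 4: The shrinkage function.} Let $a=(2\kappa)^{1/3}$ and $b(t)=a\,h_A(2t/a^2)$, with $h_A$ as in Lemma \ref{lem:sdt}. By \eqref{eq:kappa}, $a^3$ is of order $D\sigma^2=D^3N$, and
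\begin{equation}
\label{eq:gain}
a^2\ge4\sigma^2N^{-1/3}(1-2\eta)^{2/3}\ge4\sigma^2\bigl(N^{-1/3}-CN^{-2/3}\bigr).
\end{equation}
The differential equation for $h_A$ becomes
\begin{equation}
\label{eq:riccati}
b(t)^2-2\kappa b'(t)-2|t|=-K_Aa^2 .
\end{equation}
The remaining properties of $h_A$ give
\begin{equation}
\label{eq:bbounds}
|b'(t)|\le\frac Ca,\qquad |t\,b'(t)|\le C\sqrt{|t|},\qquad \operatorname{Lip}(b')\le\frac C{a^3},\qquad \operatorname{Lip}(b^2)\le C .
\end{equation}

\medskip
\noindent\textit{Step 5: The risk.} Our estimator is $\hat\theta=\ip Wy-b(\ip Wx)$. It uses only outcomes in the support of $W$, and $\hat\theta-\theta'=U-b(\ell+U')$. Expand the square, and use $\E U=0$ and the two Lipschitz bounds in \eqref{eq:bbounds}. We obtain
\[
\E(\hat\theta-\theta')^2\le\E U^2-2b'(\ell)\,\E UU'+b(\ell)^2+\frac C{a^3}\E\bigl[|U|U'^2\bigr]+C\,\E|U'| .
\]
By \eqref{eq:L4} and H\"older's inequality, the last two terms are at most $CD\sigma$. Substituting \eqref{eq:deficit} and \eqref{eq:crosscov} gives
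\[
\E(\hat\theta-\theta')^2\le4(1-\eta)\sigma^2-\bigl(1-12D|b'(\ell)|\bigr)\Gamma-2\kappa b'(\ell)+b(\ell)^2+CD\sigma .
\]

For large $N$ we have $12D|b'(\ell)|\le CN^{-1/3}\le1$, so we may replace $\Gamma$ by its lower bound $2|\ell|$. The resulting term $24D|\ell\,b'(\ell)|$ is at most $CD\sqrt{|\ell|}\le CD\sigma$. Now use \eqref{eq:riccati}, \eqref{eq:gain} and $D\sigma=\sigma^2N^{-1/2}$. Uniformly in $y$,
\begin{align*}
\E(\hat\theta-\theta')^2&\le4(1-\eta)\sigma^2-K_Aa^2+CD\sigma\\
&\le4\sigma^2\bigl(1-\eta-K_AN^{-1/3}+CN^{-1/2}\bigr).
\end{align*}
The right-hand side is at most $4\sigma^2$ for large $N$, so \eqref{eq:deletion} applies. The saving $4\eta\sigma^2$ covers the cost $\frac94\eta\sigma^2$ of the deleted vertices, and \eqref{eq:target} follows.
\end{proof}

\section{Proofs for Section \ref{sec:intervals}}

\begin{proof}[Proof of Theorem \ref{thm:intervals}]
The bound \eqref{eq:radius} is Theorem \ref{thm:hoeffding} with $t=\sqrt{2\log(2/\alpha)/N}$. For the lower bounds, let $k=\lfloor N\rfloor$ and let $R_r$ denote a sum of $r$ independent uniform signs. By Lemma \ref{lem:cluster}, a procedure on $\Cl_{n,D}$ yields a randomized estimator of $\theta/N$, with the same coverage guarantee, from one observation
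\[
X=\theta+R_{k-|\theta|},\qquad\theta\in\{-k,\dots,k\}.
\]
Write $P_\theta$ for the mass function of $X$. Every $P_\theta$ is supported on integers with the parity of $k$.

\medskip
\noindent\textit{First claim.} Fix $\varepsilon\in(0,1)$ and let $p=\lceil(1-\varepsilon)\sqrt{2N\log(1/\alpha)}\rceil$. Then $p/\sqrt N\to\infty$ and $p=o(N)$. Suppose a half-length $t<p/N$ has coverage $1-\alpha$. Then the sign of the estimator tests $\theta=p$ against $\theta=-p$ with both errors at most $\alpha$.

The law of $R_{k-p}$ is symmetric and unimodal on its lattice, so $P_p(x)\le P_{-p}(x)$ for $x<0$. By symmetry, it follows that
\[
\alpha\ge\frac12\sum_x\min\{P_p(x),P_{-p}(x)\}\ge\sum_{x<0}P_p(x)=\Prob(R_{k-p}>p).
\]
The moderate deviation principle \cite[Theorem 3.7.1]{dembo1998} gives $\log\Prob(R_r>p)\sim-p^2/(2r)$ when $\sqrt r\ll p\ll r$. So the right-hand side equals $\alpha^{(1-\varepsilon)^2+o(1)}$, which eventually exceeds $\alpha$. This contradiction shows that $r_\alpha^*(\Cl_{n,D})\ge p/N$ eventually.

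Let $\varepsilon\downarrow0$ and combine this with \eqref{eq:radius}. Since $z_{\alpha/2}^2\sim2\log(2/\alpha)\sim2\log(1/\alpha)$ as $\alpha\to0$, the claim follows.

\medskip
\noindent\textit{Second claim, upper bound.} Use the fair game started at $\one$, and take any sequence of potential outcomes. Then
\[
\sqrt N(\hat\tau_W-\tau)=\sum_j\frac{\xi_j}{2\sqrt{nD}} .
\]
The variance of this sum is at most $1$. Pass to a subsequence on which it converges to some $v\in[0,1]$. By \eqref{eq:fourth}, the sum of the fourth moments of the terms and the variance of $\Lambda/(4nD)$ are both $O(\dmax^2/(nD))=o(1)$.

Thus Lyapunov's condition holds, and the sum of the conditional variances converges in probability to $v$. The martingale central limit theorem \cite[Corollary 3.1]{hall1980} gives convergence to a centered normal law with variance $v$. (For $v=0$, Chebyshev's inequality suffices.) Therefore, for each $\varepsilon>0$,
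\[
\limsup\ \sup_Y\ \Prob\bigl(\sqrt N|\hat\tau_W-\tau|>z_{\alpha/2}+\varepsilon\bigr)\le2\Phi(-z_{\alpha/2}-\varepsilon)<\alpha .
\]
The conflict graph of $\Cl_{n,D}$ has maximum degree $D=\sqrt{nD}/\sqrt N$, so the bound applies to it.

\medskip
\noindent\textit{Second claim, lower bound.} Suppose that, along a subsequence, the half-length $c/\sqrt N$ has coverage $1-\alpha$ for some $0<c<z_{\alpha/2}$. Choose $c'\in(c,z_{\alpha/2})$ and a positive integer $J$. Let $\theta_j=j\lceil2c'\sqrt N\rceil$ for $1\le j\le J$. An interval of this half-length contains at most one of the points $\theta_j/N$. Summing the coverage probabilities gives
\[
J(1-\alpha)\le\sum_x\max_{j\le J}P_{\theta_j}(x).
\]
By the local de Moivre--Laplace theorem and tightness of $X/\sqrt N$, the right-hand side converges to
\[
\int_{\bR}\max_{j\le J}\Phi'(x-2c'j)\,dx=1+(J-1)\bigl(2\Phi(c')-1\bigr).
\]
Divide by $J$ and let $J\to\infty$. We obtain $1-\alpha\le2\Phi(c')-1$, which contradicts $c'<z_{\alpha/2}$.
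\end{proof}

\section{Proofs for Section \ref{sec:general}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $y_v=\operatorname{sgn}(c_v)\psi_v(Y_v)$, so that $\|y_v\|\le1$ and $\tau_c=\sum_vw_v^0y_v$. We use the test function of Pinelis \cite{pinelis1994},
\[
F(w)=\cosh(\lambda r(w)),\qquad r(w)=\Bigl\|\sum_v(w_v-w_v^0)y_v\Bigr\| .
\]
It is smooth, being an entire function of the quadratic $r^2$. Let primes denote derivatives in the direction $\one_u-\one_v$, and let $\delta=\|y_u-y_v\|\le2$. Where $r>0$, we have $|r'|\le\delta$ and $r''=(\delta^2-r'^2)/r$. Since $\sinh x\le x\cosh x$ for $x\ge0$,
\[
F''=\lambda^2r'^2\cosh(\lambda r)+\lambda\sinh(\lambda r)\,\frac{\delta^2-r'^2}{r}\le\lambda^2\delta^2F\le4\lambda^2F .
\]
Where $r=0$, we have $F''=\lambda^2\delta^2\le4\lambda^2F$ directly. Theorem \ref{thm:game} now gives $\E\cosh(\lambda\|\hat\tau_c-\tau_c\|)\le e^{2\lambda^2q}$. By Markov's inequality, the tail probability is at most $2\exp(2\lambda^2q-\lambda t)$. At $\lambda=t/(4q)$ the exponent is $-t^2/(8q)$.
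\end{proof}

\section{Miscellaneous Lemmas}
\label{sec:misc}

In the \emph{sign model} of size $k$, the parameter is $\Delta\in\{-1,0,1\}^k$. One observes independent signs $S_1,\dots,S_k$, where $S_j=\Delta_j$ if $\Delta_j\ne0$ and $S_j$ is uniform otherwise. Up to relabeling the observations, this is the intermediate model of \cite[Section 2]{sdt2026}. Let $\rho_k^*$ be its minimax squared error for estimating $k^{-1}\sum_j\Delta_j$.

\begin{lemma}[{\cite[Sections 2--3 and Appendix C]{sdt2026}}]
\label{lem:sdt}
We have $\rho_k^*=k^{-1}-K_Ak^{-4/3}+o(k^{-4/3})$. Further, let $\phi_A(t)=\Ai((|t|-K_A)/4^{1/3})$ and $h_A=-2\phi_A'/\phi_A$. Then $h_A$ is continuously differentiable on $\bR$, and
\[
h_A(t)^2-2h_A'(t)-|t|=-K_A,\qquad |h_A'(t)|\le\frac{C}{1+\sqrt{|t|}} .
\]
The functions $h_A^2$ and $h_A'$ are globally Lipschitz.
\end{lemma}

The next lemma applies the prior of \cite[Section 2]{sdt2026} to whole clusters.

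\begin{lemma}[Reduction for clusters]
\label{lem:cluster}
Consider $\Cl_{n,D}$, and let $k=\lfloor N\rfloor$. For each $\Delta\in\{-1,0,1\}^k$ there is a prior on the potential outcomes under which $\tau=N^{-1}\sum_j\Delta_j$ and the following hold for every procedure.
\begin{enumerate}
\item There is a vector $S$, distributed as in the sign model and independent of the randomness of the procedure, such that the observed outcomes are an affine function of $S$ with coefficients depending only on $A$.
\item If $\Delta$ is drawn uniformly among the vectors with $|\theta|$ entries equal to $\operatorname{sgn}\theta$ and all others zero, then $X=\sum_jS_j$ is $\theta$ plus a sum of $k-|\theta|$ independent uniform signs. The conditional law of the estimator given $X$ does not depend on $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give all units of cluster $j$ the same pair of outcomes under full treatment and full control. The pair is $(1,0)$ if $\Delta_j=1$ and $(0,1)$ if $\Delta_j=-1$. If $\Delta_j=0$, it is $(0,0)$ or $(1,1)$ with equal probability, independently across clusters. Set the outcomes under mixed patterns, and all outcomes of the remaining units, to zero. Then $\tau=(D/n)\sum_j\Delta_j$.

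Let $S_j$ be the signed treated outcome of cluster $j$ if $A$ treats the whole cluster, and its signed control outcome otherwise. If $\Delta_j\ne0$, both signed outcomes equal $\Delta_j$. If $\Delta_j=0$, each is a uniform sign. So, conditionally on the randomness of the procedure, $S$ has the law of the sign model. A unit of cluster $j$ shows the outcome $(1+S_j)/2$, $(1-S_j)/2$ or $0$, according as the cluster is fully treated, fully untreated or mixed. This proves the first claim.

In the second claim, the law of $X$ is immediate. The vector $S$ is exchangeable, so given $X$ it is uniform on the sign vectors with that sum, whatever the value of $\theta$. The conclusion then follows from the first claim.
\end{proof}

\end{document}
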